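\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathbf T}
\newcommand{\EPA}{\mbox{\rm E-PA}^{\omega}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\go}{\rightsquigarrow}
\newcommand{\both}{\leftrightsquigarrow}
\newcommand{\monus}{\mathbin{\dot{-}}}

\title{Iteration without induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that a cartesian closed category with a natural numbers object
need not embed into a locally cartesian closed one, so that uniqueness of
iteration is weaker than induction. The counterexample comes from a criterion
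for naturality of composites along infinite trees, with the height
$\omega^\omega$ as threshold. The embedding is constructed when all objects
carry Mal'cev operations. As an application, classical extensional arithmetic
in all finite types is proved conservative over G\"odel's $\T$ for equations
of every type.
\end{abstract}

\section{Introduction}

Our purpose is to decide whether the universal property of a natural numbers
object, in a cartesian closed category, is as strong as proof by induction.
With equalizers one can form the object on which an equation holds and iterate
in it. The typed $\lambda$-calculus has no such objects, and is left with the
rule that an iteration has only one solution. Whether anything is lost is the
following {\em embedding problem}.
\begin{quote}
Does every cartesian closed category with a natural numbers object admit a
faithful functor, preserving this structure, to a locally cartesian closed
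category with a natural numbers object?
\end{quote}
Locally cartesian closed categories are the models of extensional type theory
(see \cite{CCD17}), so this asks whether that theory is conservative over the
simply typed one. Without natural numbers the Yoneda embedding answers the
question, but it does not preserve a natural numbers object.

The known partial answers are positive. In primitive recursive arithmetic,
uniqueness yields induction \cite{Go57}, and Joyal's arithmetic universe
provides a corresponding embedding (see \cite{Ma10}). At higher types,
G\"odel's functional interpretation \cite{G58}, in Spector's form \cite{Sp62},
eliminates induction as long as extensionality is restricted to a
quantifier-free rule. The axiom of extensionality, which holds in every locally
cartesian closed category, has no such interpretation, as Howard showed
\cite{H73}. Luckhardt's elimination of that axiom \cite{Lu73} applies to
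sentences whose variables have type level at most one. These results leave the
problem open even for the free category. We know of no earlier answer, though
we have not seen the problem recorded as a conjecture.

We prove that the answer is negative in general (Theorem \ref{noemb}). It is
positive, with a full embedding, when every object has a Mal'cev operation
(Theorem \ref{emb}). This includes the free category, and it gives
conservativity of extensionality for equations with no restriction on types
(Theorem \ref{cons}).

The method comes from Petri\'c's work on composition of dinatural
transformations \cite{P03}, which extends \cite{EK66} and was recast in terms
of Petri nets in \cite{MS21}. There an arrow $f$ is moved through the graph of
a composite, one component at a time, and it gets through exactly when the
graph has no alternating loop. In the presence of iteration the graphs become
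infinite. We keep Petri\'c's journey of $f$ and count its steps. Sections 2
and 3 show that a journey may be too long for any derivation although no loop
occurs. Sections 4 and 5 show that Mal'cev operations contract every journey
to one step.

\medskip\noindent{\bf Notation.}
Morphisms of a cartesian closed category are written as $\lambda$-terms. A term
{\em over} $\Gamma$ is a morphism with source $\Gamma$, and the variables of
$\Gamma$ are often left out. The letters $\alpha,\beta,\eta,\xi,\zeta,\kappa$
stand for ordinals.

\medskip\noindent{\bf Natural numbers objects.}
An {\em $N$-category} is a cartesian closed category with an object $N$, a zero
and a successor, such that for all $z:1\to A$ and $s:A\to A$ there is exactly
one $h:N\to A$ with $h(0)=z$ and $h(n+1)=s(h(n))$. An {\em $N$-functor}
preserves finite products, exponentials and this structure. Products and
exponentials give the following form of the definition (see \cite{LS86}).
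\begin{itemize}
\item[(U)] For a term $z$ over $\Gamma$ and a term $c(n,x)$ over
$\Gamma\times N\times A$, both of type $A$, there is exactly one term $h(n)$
over $\Gamma\times N$ with $h(0)=z$ and $h(n+1)=c(n,h(n))$.
\end{itemize}

\noindent{\bf The calculus $\T$.}
Its types are built from $1$ and $N$ by $\times$ and $\to$. It has zero,
successor and, at every type, an iterator, written $s^nz$. Its equations are
generated by $\beta\eta$-conversion, by $s^0z=z$ and $s^{n+1}z=s(s^nz)$, and by
the rule
\[
\frac{h(0)=z\qquad h(n+1)=s(h(n))}{h(n)=s^nz}
\qquad(n\mbox{ not free in }h,s,z).
\]
Types and terms form the free $N$-category, and they still form an $N$-category
when constants and equations are added (see \cite{LS86,OS99}). By $\T[X]$ we
mean $\T$ with a type variable $X$. A closed term $t$ of $\T[X]$ has a value
$t_A$ for every object $A$ of an $N$-category, and $N$-functors preserve these
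values.

\section{Trees and the fusion law}

Here we single out a family of equations which can be proved by induction and
whose proofs are journeys of a morphism through a tree.

An {\em algebra} in an $N$-category is an object $A$ with $m:A^N\to A$ and
$z:1\to A$. A {\em homomorphism} to $(A',m',z')$ is a morphism $f:A\to A'$ with
\[
f(z)=z',\qquad f(m(k))=m'(\lambda i.\,f(k\,i)).
\]
A {\em tree term} is a closed term $t$ of $\T[X]$ of type
$((N\to X)\to X)\to X\to X$. We display such a term by its body, in the
variables $m$ and $z$, and write $t[A]$ for $t_A\,m\,z$. We say that $t$
{\em satisfies the fusion law} in an $N$-category if
\[
f(t[A])=t[A']
\]
for every homomorphism $f:A\to A'$ in it. This is the free theorem of the type
of $t$, in the sense of \cite{W89}. It says that a composite of copies of $m$
and $z$ is natural along every arrow along which $m$ and $z$ are natural.

\begin{example}
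For the term $m(\lambda i.\,m(\lambda j.\,z))$ the journey of $f$ is
\begin{align*}
f(m(\lambda i.\,m(\lambda j.\,z)))
&=m'(\lambda i.\,f(m(\lambda j.\,z)))\\
&=m'(\lambda i.\,m'(\lambda j.\,f(z)))\\
&=m'(\lambda i.\,m'(\lambda j.\,z')).
\end{align*}
It has three steps, although the last two cross infinitely many nodes at once.
\end{example}

\begin{example}
Let $s=\lambda x.\,m(\lambda j.\,x)$ and $w=m(\lambda i.\,s^iz)$. Since
$f\circ s=s'\circ f$, we get $f(s^iz)=s'^{\,i}z'$ from (U), and the fusion law
for $w$ follows. Here one use of (U) replaces journeys of all finite lengths.
\end{example}

With equalizers the length of a journey does not matter. Recall that a type
$\sigma$ of $\T[X]$ defines a functor $\sigma(B,A)$, contravariant in $B$ and
covariant in $A$. A closed term $t$ of type $\sigma$ is {\em dinatural} if
$\sigma(1,f)\,t_A=\sigma(f,1)\,t_{A'}$ for every $f:A\to A'$. The next lemma is
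the usual argument by logical relations (cf.\ \cite{MSc93,PA93}).

\begin{lemma}\label{eq}
In an $N$-category with equalizers, every tree term satisfies the fusion law
and every closed term of $\T[X]$ is dinatural.
\end{lemma}

\begin{proof}
Consider the category of relations $R\rightarrowtail A\times A'$ and of pairs
of morphisms that preserve them. It is cartesian closed. The exponential of
$S\rightarrowtail B\times B'$ by $R$ is the pullback of
$S^R\rightarrowtail(B\times B')^R$ along
$B^A\times B'^{A'}\to(B\times B')^R$. The diagonal of $N$ is a natural numbers
object in it: an iteration can be carried out in $R$, and by uniqueness its two
projections are the iterations in $A$ and in $A'$. Both projections are
$N$-functors.

Interpret $X$ as the graph of $f$, and let $R_\sigma$ be the resulting
interpretation of $\sigma$. Then $(t_A,t_{A'})$ lies in $R_\sigma$ for every
closed $t$ of type $\sigma$. As $R_{N\to X}$ is the graph of $f^N$, a
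homomorphism $f$ relates $m$ to $m'$ and $z$ to $z'$. This gives the fusion law.

Dinaturality follows from the second of the following statements about
generalized elements. (a) The images in $\sigma(A,A)$ and $\sigma(A',A')$ of an
element of $\sigma(A',A)$ are related by $R_\sigma$. (b) Elements related by
$R_\sigma$ have the same image in $\sigma(A,A')$. They are clear for $X$, $N$
and $1$, and pass to products. For $\rho\to\sigma$, statement (a) follows from
(b) for $\rho$ and (a) for $\sigma$, and statement (b) from (a) for $\rho$ and
(b) for $\sigma$.
\end{proof}

The set of {\em trees} is the least set that contains a leaf and, with every
sequence $\tau_0,\tau_1,\ldots$ of trees, a node $\langle\tau_i\rangle$. It is
the initial algebra in the category of sets. We write $\tau[A]$ for the value
of $\tau$ in an algebra $A$. The {\em ordinal algebra} is the set $\omega_1$ of
countable ordinals with $z=0$ and $m(k)=\sup_i(k(i)+1)$. The value of $\tau$ in
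it is the {\em height} $\hgt\tau$.

The {\em tree of} a tree term $t$ is its value $\tau_t$ in the algebra of
trees, and we put $\hgt t=\hgt\tau_t$. By Lemma \ref{eq}, $t[A]=\tau_t[A]$ for
every algebra $A$ in sets. For example, $\hgt w=\omega$.

Every algebra $(X,m,z)$ gives an algebra $(X\to X,m^*,s)$, where
\[
m^*(k)=\lambda x.\,m(\lambda i.\,m(\lambda j.\,(k\,i)^jx)).
\]
For a tree term $t$, let $t^+$ be the tree term $t_{X\to X}\,m^*\,s\,z$.

\begin{lemma}\label{plus}
For every tree term $t$ we have $\hgt t^+\geq\omega^{\hgt t}$.
\end{lemma}

\begin{proof}
Let $X$ be the ordinal algebra and let $g_\tau$ be the value of $\tau$ in
$(X\to X,m^*,s)$. We show by induction on $\tau$ that
$g_\tau(x)\geq x+\omega^{\hgt\tau}$. For the leaf, $s(x)=x+1$. For
$\tau=\langle\tau_i\rangle$,
\[
g_\tau(x)\geq\sup_{i,j}g_{\tau_i}^{\,j}(x)
\geq\sup_{i,j}\,(x+\omega^{\hgt\tau_i}\cdot j)
=\sup_i\,(x+\omega^{\hgt\tau_i+1})=x+\omega^{\hgt\tau}.
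\]
Finally, $\hgt t^+=g_{\tau_t}(0)$.
\end{proof}

In particular $\hgt w^+\geq\omega^\omega$. The term $w^+$ uses iterators only
at the types $X$ and $X\to X$.

\section{Graded sets and the length of a journey}

A derivation nests finitely many uses of (U), and Example 2.2 suggests that
each of them multiplies the length of a journey by $\omega$. We now build a
category in which this count is exact. Throughout the section, $\kappa$ is an
infinite countable ordinal closed under addition. The main case is
$\kappa=\omega$.

A {\em graded set} is a set with reflexive relations $\go_\xi$, for
$\xi<\kappa$, such that
\begin{equation}\label{abs}
a\go_\xi b,\quad b\go_\zeta c,\quad\xi<\zeta
\qquad\mbox{imply}\qquad a\go_\zeta c.
\end{equation}
One may read $a\go_\xi b$ as saying that $b$ is reached from $a$ in at most
$\omega^\xi$ steps. Then (\ref{abs}) is the identity
$\omega^\xi+\omega^\zeta=\omega^\zeta$. We write $a\both_\xi b$ when
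$a\go_\xi b$ and $b\go_\xi a$. Starting from $a_j\go_\zeta a_j$ and applying
(\ref{abs}) repeatedly, we obtain
\begin{equation}\label{chain}
a_0\go_\xi a_1\go_\xi\cdots\go_\xi a_j,\quad\xi<\zeta
\qquad\mbox{imply}\qquad a_0\go_\zeta a_j.
\end{equation}
In particular the relations increase with $\xi$.

Let $\G_\kappa$ be the category of graded sets and of functions that preserve
every $\go_\xi$. A graded set is {\em discrete} if all its relations are
equality. Every function on a discrete graded set is a morphism, so the
discrete objects form a copy of the category of sets.

\begin{lemma}\label{G}
$\G_\kappa$ is an $N$-category with equalizers and finite coproducts, and the
inclusion of the discrete objects is an $N$-functor.
\end{lemma}

\begin{proof}
Products have the componentwise relations, equalizers have the induced ones,
and coproducts are disjoint unions. Let $B^A$ be the set of morphisms from $A$
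to $B$, with
\[
g\go_\xi g'\qquad\mbox{iff}\qquad
a\go_\xi a'\mbox{ implies }g(a)\go_\xi g'(a').
\]
These relations are reflexive. If $g\go_\xi g'\go_\zeta g''$ with $\xi<\zeta$,
and $a\go_\zeta a'$, then $g(a)\go_\xi g'(a)\go_\zeta g''(a')$. So (\ref{abs})
holds in $B^A$. Evaluation is a morphism by definition, and the transpose of a
morphism is a morphism by reflexivity. The discrete set of natural numbers is a
natural numbers object. Products and exponentials of discrete objects are
discrete.
\end{proof}

For $f,g:A\to B$ in $\G_\kappa$, put $f\approx g$ if there is a single
$\xi<\kappa$ with $f(a)\both_\xi g(a)$ for all $a$. Let $\B_\kappa$ have the
objects of $\G_\kappa$, and the $\approx$-classes as morphisms.

\begin{lemma}\label{B}
$\B_\kappa$ is a bicartesian closed $N$-category, and the quotient functor
$\G_\kappa\to\B_\kappa$ is an $N$-functor.
\end{lemma}

\begin{proof}
The relation $\approx$ is transitive by (\ref{chain}). It is compatible with
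composition because morphisms preserve the relations. It is compatible with
pairing and copairing because the relations increase.

For transposition, suppose that $f(x,a)\both_\xi g(x,a)$ for all $x$ and $a$.
If $a\go_{\xi+1}a'$, then
\[
f(x,a)\go_\xi g(x,a)\go_{\xi+1}g(x,a').
\]
Hence $\lambda a.f(x,a)\go_{\xi+1}\lambda a.g(x,a)$ by (\ref{abs}), and the
same holds with $f$ and $g$ exchanged. So the bijections that define products,
coproducts and exponentials pass to the quotient.

Iterations exist in $\B_\kappa$ because they exist in $\G_\kappa$. For
uniqueness, suppose that $h(0)\both_\xi z$ and $h(n+1)\both_\xi s(h(n))$ for
all $n$. Since $s$ is a morphism,
\[
h(n)\both_\xi s(h(n-1))\both_\xi\cdots\both_\xi s^n(h(0))\both_\xi s^nz.
\]
By (\ref{chain}), $h(n)\both_{\xi+1}s^nz$ for all $n$.
\end{proof}

For an algebra $A$ in $\G_\kappa$, every sequence in $A$ belongs to $A^N$. So
$\tau[A]$ is defined for all trees, and $\tau\mapsto\tau[A]$ is a homomorphism
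from the discrete algebra of trees. Lemmata \ref{eq} and \ref{G} give
\begin{equation}\label{val}
t[A]=\tau_t[A]
\end{equation}
for every tree term $t$. Every algebra of $\B_\kappa$ is represented by one in
$\G_\kappa$, and by Lemma \ref{B} the value of $t$ in it is represented by
(\ref{val}).

The next lemma is the journey of \cite{P03}, continued into the transfinite.

\begin{lemma}\label{journey}
Let $A$ and $A'$ be algebras in $\G_\kappa$, and let $f:A\to A'$ be a morphism
such that $f(z)\both_\xi z'$ and $f(m(k))\both_\xi m'(f\circ k)$ for all $k$.
If $\eta<\kappa$ and $\hgt\tau<\omega^\eta$, then
$\tau[A']\both_{\xi+\eta}f(\tau[A])$.
\end{lemma}

\begin{proof}
Let $\tau^\beta\in A'$ be the value of $\tau$ when $f$ has crossed exactly the
nodes of height less than $\beta$:
\[
\tau^\beta=
\begin{cases}
f(\tau[A]) & \mbox{if }\hgt\tau<\beta,\\
z' & \mbox{if $\hgt\tau\geq\beta$ and $\tau$ is the leaf},\\
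m'(\lambda i.\,\tau_i^\beta) &
\mbox{if $\hgt\tau\geq\beta$ and }\tau=\langle\tau_i\rangle.
\end{cases}
\]
Thus $\tau^0=\tau[A']$. It suffices to prove, for all $\eta<\kappa$, $\beta$
and $\tau$, that
\[
\tau^\beta\both_{\xi+\eta}\tau^{\beta+\omega^\eta}.
\]
We use induction on $\eta$, with a subsidiary induction on $\tau$.

If $\hgt\tau<\beta$, the two sides are equal. If
$\hgt\tau\geq\beta+\omega^\eta$, then $\tau$ is a node and both sides are given
by the third clause. The subsidiary hypothesis applies to each $\tau_i$, and
$m'$ preserves $\both_{\xi+\eta}$.

There remains the case $\beta\leq\hgt\tau<\beta+\omega^\eta$, in which the
right-hand side is $f(\tau[A])$. If $\eta=0$, then $\hgt\tau=\beta$. So
$\tau^\beta$ is $z'$ or $m'(\lambda i.\,f(\tau_i[A]))$, and the assumption on
$f$ applies. If $\eta>0$, there are $\zeta<\eta$ and a finite $j$ with
$\hgt\tau<\beta+\omega^\zeta\cdot j$. The main hypothesis gives
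\[
\tau^\beta\both_{\xi+\zeta}\tau^{\beta+\omega^\zeta}\both_{\xi+\zeta}\cdots
\both_{\xi+\zeta}\tau^{\beta+\omega^\zeta\cdot j}=f(\tau[A]),
\]
and we conclude by (\ref{chain}), since $\xi+\zeta<\xi+\eta$.
\end{proof}

For the converse we need one homomorphism for which no shorter journey exists.

\begin{lemma}\label{test}
There is a homomorphism $f:A\to A'$ in $\B_\kappa$ such that, for every tree
term $t$, the equation $f(t[A])=t[A']$ implies $\hgt t<\omega^\kappa$.
\end{lemma}

\begin{proof}
Let $A$ be the ordinal algebra, taken as discrete. Let $A'$ be the set
$\omega_1$ with
\[
a\go_\xi b\quad\mbox{iff}\quad b\leq a+\omega^\xi,
\qquad z'=0,\qquad m'(k)=\sup_ik(i).
\]
Condition (\ref{abs}) holds because $\omega^\xi+\omega^\zeta=\omega^\zeta$ for
$\xi<\zeta$. If $k'(i)\leq k(i)+\omega^\xi$ for all $i$, then
$m'(k')\leq m'(k)+\omega^\xi$, so $m'$ is a morphism.

Let $f:A\to A'$ be the identity function. We have $f(z)=z'$ and
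$m'(k)\leq m(k)\leq m'(k)+1$. Hence $f(m(k))\both_0m'(f\circ k)$, and $f$ is a
homomorphism in $\B_\kappa$.

Now $\tau[A]=\hgt\tau$ and $\tau[A']=0$ for every tree $\tau$. By (\ref{val}),
the equation $f(t[A])=t[A']$ in $\B_\kappa$ gives $0\go_\xi\hgt t$ for some
$\xi<\kappa$, that is, $\hgt t\leq\omega^\xi$.
\end{proof}

If $\hgt t<\omega^\kappa$, then $\hgt t<\omega^\eta$ for some $\eta<\kappa$,
and $\xi+\eta<\kappa$ for all $\xi<\kappa$. So the last two lemmata together
yield our criterion.

\begin{theorem}\label{crit}
A tree term $t$ satisfies the fusion law in $\B_\kappa$ if and only if
$\hgt t<\omega^\kappa$.
\end{theorem}

The negative answer to the embedding problem follows.

\begin{theorem}\label{noemb}
The bicartesian closed $N$-category $\B_\omega$ has no faithful $N$-functor to
an $N$-category with equalizers, and so none to a locally cartesian closed one.
The same holds for the $N$-category freely generated by a homomorphism of
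algebras.
\end{theorem}

\begin{proof}
By Lemma \ref{eq}, a category with such a functor satisfies the fusion law for
every tree term. By Lemma \ref{plus} and Theorem \ref{crit}, the law for $w^+$
fails for some homomorphism in $\B_\omega$. It therefore fails for the generic
homomorphism too.
\end{proof}

\begin{example}
We can point to the induction that fails. Put
$s^*=\lambda g.\,m^*(\lambda i.\,g)$ and $g_n=(s^*)^ns$, so that
$w^+=m^*(\lambda n.\,g_n)\,z$. For a homomorphism $f$, consider
\[
f\circ g_n=g'_n\circ f.
\]
This holds for $n=0$. From it one derives $f(g_n^{\,j}x)=g_n'^{\,j}(fx)$ by
(U), and then the same equation for $n+1$. But with $n$ a variable it implies
the fusion law for $w^+$, and so it is false for the homomorphism of Lemma
\ref{test} in $\B_\omega$.
\end{example}

Adding finitely many of the missing laws does not repair the defect.

\begin{corollary}
For every finite set of tree terms there is an $N$-category in which they all
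satisfy the fusion law and some other tree term does not.
\end{corollary}

\begin{proof}
Let $t$ be a term of greatest height $\alpha$ in the set, and take
$\kappa=\omega^{\alpha+1}$. All the given terms satisfy the law in $\B_\kappa$.
The term $s(t)$ has height $\alpha+1$, so $\hgt s(t)^{++}\geq\omega^\kappa$ by
Lemma \ref{plus}.
\end{proof}

Theorem \ref{crit} may be set beside Theorem 2.2 of \cite{P03}. For finite
graphs a loop is the only obstacle to the journey of $f$. Our trees have no
loops and no infinite branches, and their height is a second obstacle. Graded
sets are a discrete relative of Lawvere's non-symmetric metric spaces
\cite{La73}, and the identification of maps at bounded distance is borrowed
from coarse geometry. It matters that (\ref{abs}) is one-sided. If short steps
were also absorbed on the right, induction on $\tau$ would give
$\tau[A']\both_{\xi+1}f(\tau[A])$ for trees of every height.

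\section{Predicates over a category with Mal'cev operations}

A {\em Mal'cev operation} on an object $B$ is a morphism
$\mu:B\times B\times B\to B$ with
\[
\mu(x,y,y)=x=\mu(y,y,x).
\]
In this section $\C$ is an $N$-category in which every object has such an
operation. No compatibility between the operations is required.

\begin{example}\label{pure}
The object $N$ has the Mal'cev operation $(x+z)\monus y$, since the identities
of primitive recursive arithmetic follow from (U) \cite{Go57}. Mal'cev
operations pass to products and to exponentials pointwise. So the assumption
holds for the free $N$-category, and for every extension of $\T$ by constants
and equations.
\end{example}

A {\em pair} over $\Gamma$ is $E=(u,v)$, where $u$ and $v$ are terms over
$\Gamma$ of the same type $A$. For terms $a$ and $b$ over $\Gamma$ of a type
$B$, write $a\equiv_Eb$ if there is a term $c(x)$ over $\Gamma\times A$ with
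\[
c(u)=a,\qquad c(v)=b.
\]
This is a journey of one step, in which $u$ is replaced by $v$ at any number of
places at once. The following lemma adapts Mal'cev's description of principal
congruences \cite{M54}.

\begin{lemma}\label{cong}
\begin{enumerate}
\item[(i)] $\equiv_E$ is an equivalence relation, and $u\equiv_Ev$.
\item[(ii)] It is stable under substitution, and compatible with pairing, with
the application of any term, and with abstraction over a variable not occurring
in $E$.
\item[(iii)] If $a\equiv_{(u',v')}b$ and $u'\equiv_Ev'$, then $a\equiv_Eb$.
\item[(iv)] If $u=v$ and $a\equiv_Eb$, then $a=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A constant $c$ gives reflexivity, and $c(x)=x$ gives $u\equiv_Ev$. If $c$
witnesses $a\equiv_Eb$, then $\mu(a,c(x),b)$ witnesses $b\equiv_Ea$. If also
$d$ witnesses $b\equiv_Ee$, then $\mu(c(x),b,d(x))$ witnesses $a\equiv_Ee$. For
(ii), perform the same operation on the witnesses. For (iii), compose them.
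Part (iv) is immediate.
\end{proof}

For pairs $E$ and $F=(u',v')$, write $E\rhd F$ for $u'\equiv_Ev'$, and
$E\times F$ for the pair $((u,u'),(v,v'))$.

A {\em predicate} over $\Gamma$ is $\varphi=(P,E)$, where $P$ is an object and
$E=E(p)$ is a pair over $\Gamma\times P$. Its intended meaning is that
$u(p)=v(p)$ for some $p$. For $\psi=(Q,F)$ we define
\[
\varphi\vdash\psi\qquad\mbox{iff}\qquad
E(p)\rhd F(g(p))\ \mbox{ for some term $g(p)$ over $\Gamma\times P$}.
\]
By Lemma \ref{cong} this is a preorder, stable under substitution in $\Gamma$.
Let $E=(u,v)$ have type $A$ and let $F=(u',v')$ have type $B$. Put
\begin{align*}
\top&=(1,(*,*)),\\
(a=b)&=(1,(a,b)),\\
\varphi\wedge\psi&=(P\times Q,\ E(p)\times F(q)),\\
\forall y{:}Y.\,\varphi&=
\bigl(P^Y,\ (\lambda y.\,u(y,r\,y),\ \lambda y.\,v(y,r\,y))\bigr),\\
\varphi\Rightarrow\psi&=(Q^P\times B^{P\times A},\ I(g,c)),
\end{align*}
where $r$ is the variable of type $P^Y$, and
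\[
I(g,c)=\bigl(\lambda p.\,(c(p,u(p)),\,c(p,v(p))),\ \
\lambda p.\,(u'(g\,p),\,v'(g\,p))\bigr).
\]
Thus $I(g,c)$ expresses, as one equation, that $g$ and $c$ witness
$\varphi\vdash\psi$. All these operations commute with substitution.

\begin{lemma}\label{logic}
The predicates interpret many-sorted intuitionistic logic with $\top$,
$\wedge$, $\Rightarrow$, $\forall$ and equality, over the terms of $\C$.
Function extensionality holds. Moreover, $\top\vdash(a=b)$ if and only if $a=b$
in $\C$.
\end{lemma}

\begin{proof}
Clearly $\top$ is greatest. Projections and pairing show that
$\varphi\wedge\psi$ is a meet. Let $\chi=(S,(e,e'))$ be a further predicate
over $\Gamma$, with variable $x$ of type $S$.

{\em Universal quantifier.} If $g(x,y)$ witnesses $\chi\vdash\varphi$ over
$\Gamma\times Y$, then $\lambda y.\,g(x,y)$ witnesses
$\chi\vdash\forall y.\varphi$, by abstraction in Lemma \ref{cong}(ii). The
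converse follows by applying both members of the pair to $y$.

{\em Implication.} Modulo $I(g,c)\times E(p)$ we have
\[
u'(g\,p)\equiv c(p,u(p))\equiv c(p,v(p))\equiv v'(g\,p).
\]
By transitivity, $(\varphi\Rightarrow\psi)\wedge\varphi\vdash\psi$. Next,
suppose that $\chi\wedge\varphi\vdash\psi$. So there are terms $g(x,p)$ and $d$
with
\[
d(x,p,e,u(p))=u'(g(x,p)),\qquad d(x,p,e',v(p))=v'(g(x,p)).
\]
Put $\hat g=\lambda p.\,g(x,p)$ and $c=\lambda(p,a).\,d(x,p,e,a)$. Then
$c(p,u(p))=u'(\hat g\,p)$, and
\[
c(p,v(p))=d(x,p,e,v(p))\equiv_{(e,e')}d(x,p,e',v(p))=v'(\hat g\,p).
\]
Pairing and abstraction over $p$ give $(e,e')\rhd I(\hat g,c)$. Hence
$\chi\vdash\varphi\Rightarrow\psi$.

{\em Equality.} Reflexivity is clear. If $\varphi$ depends on a variable for
which $a$ and $b$ may be substituted, then modulo $(a,b)\times E(a,p)$ we have
\[
u(b,p)\equiv u(a,p)\equiv v(a,p)\equiv v(b,p).
\]
So $(a=b)\wedge\varphi(a)\vdash\varphi(b)$.

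By $\eta$-conversion, the pair of $\forall y.(f\,y=g\,y)$ is $(f,g)$, which
gives extensionality. The last assertion is Lemma \ref{cong}(iv).
\end{proof}

Since every entailment is now a single step, induction reduces to (U).

\begin{lemma}\label{ind}
For every predicate $\varphi(n)$ over $\Gamma\times N$,
\[
\varphi(0)\wedge\forall k.(\varphi(k)\Rightarrow\varphi(k+1))\vdash\varphi(n).
\]
\end{lemma}

\begin{proof}
We first prove the rule: if $\top\vdash\psi(0)$ and $\psi(n)\vdash\psi(n+1)$,
then $\top\vdash\psi(n)$. Let $\psi=(P,(u,v))$. The first premise gives $p_0$
with $u(0,p_0)=v(0,p_0)$. The second gives $g$ and $c$ with
\begin{align*}
u(n+1,g(n,p))&=c(n,p,u(n,p)),\\
v(n+1,g(n,p))&=c(n,p,v(n,p)).
\end{align*}
Define $p(0)=p_0$ and $p(n+1)=g(n,p(n))$. The terms $u(n,p(n))$ and $v(n,p(n))$
agree at $0$, and both satisfy $h(n+1)=c(n,p(n),h(n))$. They are equal by (U),
so $\top\vdash\psi(n)$.

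Now let $\chi$ be the left-hand side in the lemma, and apply the rule to
$\psi(n)=(\chi\Rightarrow\varphi(n))$. Its premises hold by Lemma \ref{logic}.
\end{proof}

The object $P$ plays the same part as the type of realizers in Kreisel's
modified realizability (see \cite{Ko08}), and the presence of an equational
matrix recalls \cite{G58}. The difference is in the implication. G\"odel asks
for an argument at which the hypothesis fails, and Howard's theorem says that
for extensionality no term supplies one. We ask for a context that turns the
hypothesis into the conclusion. For $f=g\Rightarrow Ff=Fg$ that context is $F$.

\section{The embedding into a locally cartesian closed category}

Let $\C$ be as in Section 4. We apply to its predicates the familiar
construction by partial equivalence relations (cf.\ \cite{BBS04,MR13}). All
reasoning below takes place in the logic of Lemmata \ref{logic} and \ref{ind}.

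An object of $\E$ is $(A,\rho)$, where $\rho$ is a symmetric and transitive
predicate over $A\times A$. A morphism $(A,\rho)\to(B,\sigma)$ is given by
$f:A\to B$ in $\C$ with $\rho(x,y)\vdash\sigma(fx,fy)$. Two such, $f$ and $g$,
are identified when $\rho(x,x)\vdash\sigma(fx,gx)$.

\begin{lemma}\label{lccc}
$\E$ is locally cartesian closed, and $(N,=)$ is a natural numbers object in it.
\end{lemma}

\begin{proof}
The object $(1,\top)$ is terminal. The pullback of $f:(A,\rho)\to(B,\sigma)$
and $f':(A',\rho')\to(B,\sigma)$ is $A\times A'$, with $(x,x')$ related to
$(y,y')$ by
\[
\rho(x,y)\wedge\rho'(x',y')\wedge\sigma(fx,f'x').
\]
The dependent product along $f$ of $h:(D,\delta)\to(A,\rho)$ is $B\times D^A$,
with its first projection, where $(b,k)$ is related to $(b',k')$ by
\[
\sigma(b,b')\wedge\forall x\,\forall y.\bigl(\rho(x,y)\wedge\sigma(fx,b)
\Rightarrow\delta(kx,k'y)\wedge\rho(h(kx),x)\bigr).
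\]
This predicate is symmetric and transitive because $\rho$, $\sigma$ and
$\delta$ are, and because $f$ and $h$ preserve them.

Let $j:A\times A'\to D$ represent a morphism over $(A,\rho)$ from the pullback
above. Then $x'\mapsto(f'x',\lambda x.\,j(x,x'))$ represents a morphism over
$(B,\sigma)$ into the dependent product. Conversely, from such a morphism
$x'\mapsto(b(x'),k(x'))$ we get $j(x,x')=k(x')\,x$. These assignments respect
the identification of morphisms and are natural. They are mutually inverse
because $\rho'(x',x')\vdash\sigma(b(x'),f'x')$.

Given $z:(1,\top)\to(A,\rho)$ and $s:(A,\rho)\to(A,\rho)$, Lemma \ref{ind}
proves $\rho(s^nz,s^nz)$. So $n\mapsto s^nz$ is a morphism from $(N,=)$. If $h$
solves the same equations in $\E$, Lemma \ref{ind} proves $\rho(h(n),s^nz)$.
\end{proof}

\begin{theorem}\label{emb}
Every $N$-category whose objects have Mal'cev operations admits a full and
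faithful $N$-functor to a locally cartesian closed $N$-category. In particular,
the free $N$-category does.
\end{theorem}

\begin{proof}
Send $A$ to $(A,=)$ and each morphism to its class. The functor is full by
construction, and faithful by the last assertion of Lemma \ref{logic}. It
preserves finite products, and it preserves $N$ by Lemma \ref{lccc}. The
exponential of $(B,=)$ by $(A,=)$ is $B^A$ with the predicate
$\forall x\,\forall y.(x=y\Rightarrow kx=k'y)$. By extensionality this is
equivalent to $k=k'$.
\end{proof}

With Lemma \ref{eq} we obtain the following.

\begin{corollary}
In an $N$-category whose objects have Mal'cev operations, every closed term of
$\T[X]$ is dinatural and every tree term satisfies the fusion law.
\end{corollary}

We turn to arithmetic. Let $\EPA$ be classical arithmetic over the terms of
$\T$, with induction for all formulae and with the axioms of extensionality
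$x=_\sigma y\to Fx=_\tau Fy$ (see \cite{Ko08}). Its prime formulae are
equations of type $N$, and equality at other types is defined pointwise and
componentwise.

\begin{theorem}\label{cons}
Let $\Delta$ be a set of equations between terms of $\T$, possibly containing
new constants. An equation of any type is provable in $\EPA+\Delta$ if and only
if it is derivable in $\T+\Delta$.
\end{theorem}

\begin{proof}
The uniqueness rule follows from induction and extensionality, which gives the
``if'' part.

For the converse let $\C$ be the $N$-category of $\T+\Delta$. Section 4 applies
to it by Example \ref{pure}. Formulate classical logic with $\wedge$, $\to$,
$\forall$ and $\bot$, and interpret formulae as predicates, with $\bot$ read as
$0=1$. By Lemma \ref{logic}, the defined equality at each type is equivalent to
the equality predicate. So extensionality, the defining equations of the terms
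and the equations of $\Delta$ are valid. Induction is valid by Lemma \ref{ind}.

The contexts $x\monus1$ and $1\monus x$ witness $n+1=k+1\vdash n=k$ and
$n+1=0\vdash\bot$. Definition by cases on $x=0$ witnesses $\bot\vdash a=b$.
From these, induction on $n$ and $k$ gives $\neg\neg(n=k)\vdash n=k$. Stability
under double negation passes to conjunctions, implications and universal
quantifications. So classical logic is valid for all formulae.

Hence $\top\vdash(a=b)$ whenever $\EPA+\Delta$ proves $a=b$. By Lemma
\ref{logic}, $a=b$ holds in $\C$, that is, in $\T+\Delta$.
\end{proof}

The calculus traditionally used with the functional interpretation is
Spector's \cite{Sp62}. It has quantifier-free induction, and the rule that
leads from $\theta\to a=b$ to $\theta\to r(a)=r(b)$ for quantifier-free
$\theta$. We take it with the types and terms of $\T$.

\begin{corollary}
$\EPA$ is conservative over Spector's quantifier-free calculus for equations of
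every type.
\end{corollary}

\begin{proof}
Only the uniqueness rule of $\T$ needs to be derived in that calculus, and this
is one more journey. Suppose that $h(0)=z$ and $h(n+1)=s(h(n))$ are derivable.
Define $H_0=\lambda x.x$ and $H_{k+1}=\lambda x.\,H_k(s\,x)$, and put
$G(k)=H_k(h(n\monus k))$. Spector's rule gives $k<n\to G(k)=G(k+1)$. Apply both
sides to variables and projections so as to reach the type $N$.
Quantifier-free induction on $k$ then gives $G(0)=G(n)$, that is, $h(n)=H_nz$.
The same argument gives $s^nz=H_nz$.
\end{proof}

Theorem \ref{cons} removes, for equations, the restriction on types in
\cite{Lu73}. It cannot be extended to $\forall\exists$-sentences with witnessing
terms, by \cite{H73}. Nor can toposes replace locally cartesian closed
categories in Theorem \ref{emb}. The consistency of Peano arithmetic is an
equation that holds in every topos with a natural numbers object and is not
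derivable in $\T$. Lambek \cite{L88} used Mal'cev operations to turn uniqueness
of iteration into a set of equations (see also \cite{OS99}). Our results show
that with these operations uniqueness yields all of induction, and that without
them it need not yield induction for a single equation.

The corollary of Theorem \ref{emb} carries the dinaturality theorem for
cartesian closed categories \cite{GSS92}, which \cite{P03} extended to
coproducts, over to terms with iteration, under the Mal'cev assumption. We have
not decided whether dinaturality, which has no premise, holds for $\T[X]$ in
every $N$-category. Nor have we decided whether the $N$-category freely
generated by one object, with no equations, has a faithful $N$-functor to a
locally cartesian closed one. The categories $\B_\kappa$ cannot answer these
two questions, since they satisfy every equation of $\T[X]$ that is valid in
$\G_\kappa$.

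\begin{thebibliography}{99}

\bibitem{BBS04} A. Bauer, L. Birkedal and D.S. Scott, Equilogical spaces,
{\em Theoret. Comput. Sci.} 315 (2004), 35--59.

\bibitem{CCD17} S. Castellan, P. Clairambault and P. Dybjer, Undecidability of
equality in the free locally cartesian closed category (extended version),
{\em Log. Methods Comput. Sci.} 13(4:22) (2017).

\bibitem{EK66} S. Eilenberg and G.M. Kelly, A generalization of the functorial
calculus, {\em J. Algebra} 3 (1966), 366--375.

\bibitem{GSS92} J.-Y. Girard, A. Scedrov and P.J. Scott, Normal forms and
cut-free proofs as natural transformations, in {\em Logic from Computer
Science}, Springer, 1992.

\bibitem{G58} K. G\"odel, \"Uber eine bisher noch nicht ben\"utzte Erweiterung
des finiten Standpunktes, {\em Dialectica} 12 (1958), 280--287.

\bibitem{Go57} R.L. Goodstein, {\em Recursive Number Theory}, North-Holland,
1957.

\bibitem{H73} W.A. Howard, Hereditarily majorizable functionals of finite type,
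in A.S. Troelstra (ed.), {\em Metamathematical Investigation of Intuitionistic
Arithmetic and Analysis}, Lecture Notes in Math. 344, Springer, 1973.

\bibitem{Ko08} U. Kohlenbach, {\em Applied Proof Theory: Proof Interpretations
and their Use in Mathematics}, Springer, 2008.

\bibitem{L88} J. Lambek, On the unity of algebra and logic, in {\em Categorical
Algebra and its Applications}, Lecture Notes in Math. 1348, Springer, 1988.

\bibitem{LS86} J. Lambek and P.J. Scott, {\em Introduction to Higher Order
Categorical Logic}, Cambridge University Press, 1986.

\bibitem{La73} F.W. Lawvere, Metric spaces, generalized logic, and closed
categories, {\em Rend. Sem. Mat. Fis. Milano} 43 (1973), 135--166.

\bibitem{Lu73} H. Luckhardt, {\em Extensional G\"odel Functional
Interpretation}, Lecture Notes in Math. 306, Springer, 1973.

\bibitem{Ma10} M.E. Maietti, Joyal's arithmetic universe as list-arithmetic
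pretopos, {\em Theory Appl. Categ.} 24 (2010), 39--83.

\bibitem{MR13} M.E. Maietti and G. Rosolini, Quotient completion for the
foundation of constructive mathematics, {\em Log. Univers.} 7 (2013), 371--402.

\bibitem{M54} A.I. Mal'cev, On the general theory of algebraic systems (in
Russian), {\em Mat. Sbornik} 35 (1954), 3--20.

\bibitem{MS21} G. McCusker and A. Santamaria, Composing dinatural
transformations: towards a calculus of substitution, {\em J. Pure Appl.
Algebra} 225 (2021), 106689.

\bibitem{MSc93} J.C. Mitchell and A. Scedrov, Notes on sconing and relators, in
{\em Computer Science Logic}, Lecture Notes in Comput. Sci. 702, Springer, 1993.

\bibitem{OS99} M. Okada and P.J. Scott, A note on rewriting theory for
uniqueness of iteration, {\em Theory Appl. Categ.} 6 (1999), 47--64.

\bibitem{P03} Z. Petri\'c, G-dinaturality, {\em Ann. Pure Appl. Logic} 122
(2003), 131--173; arXiv:math/0012019.

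\bibitem{PA93} G. Plotkin and M. Abadi, A logic for parametric polymorphism, in
{\em Typed Lambda Calculi and Applications}, Lecture Notes in Comput. Sci. 664,
Springer, 1993.

\bibitem{Sp62} C. Spector, Provably recursive functionals of analysis, in
{\em Recursive Function Theory}, Proc. Sympos. Pure Math. 5, Amer. Math. Soc.,
1962.

\bibitem{W89} P. Wadler, Theorems for free!, in {\em Functional Programming
Languages and Computer Architecture}, ACM, 1989.

\end{thebibliography}

\end{document}
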